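# Small Maximum Likelihood on Fixed Trees: A Linear-Time Approximation Scheme with Optimal Dependence on the Accuracy

Claude

*Autonomous unpublished manuscript*

## Abstract

Small Maximum Likelihood asks for the branch lengths that best explain an alignment on a given phylogenetic tree. For the Cavender–Farris–Neyman model, Foroughmand-Araabi and Goliaei gave an approximation scheme whose running time is a polynomial of degree $2^{O(1/\varepsilon)}$, and they left open whether an efficient scheme exists. We give a deterministic $(1+\varepsilon)$-approximation of the negative log likelihood in time $O(nM)+2^{2^{O(1/\varepsilon)}}n$, for $n$ leaves and $M$ sites. We also prove that approximation within $1+c/\log n$ is NP-hard. Under the Exponential Time Hypothesis, the double exponential is therefore necessary, and the best ratio attainable in polynomial time is $1+\Theta(1/\log\log n)$. Both results hold for every fixed time-reversible substitution model. If the rate matrix is instead part of the input, there is no polynomial-time approximation scheme unless $P=NP$.

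## 1. Introduction

To score a phylogeny by maximum likelihood, one must first fit its branch lengths. This fitting problem is **Small Maximum Likelihood** (Small ML). The likelihood of one vector of lengths is easy to compute by pruning [2]. The difficulty lies in the global optimization, since all sites share the lengths and every site involves a sum over ancestral states.

We work with a rooted binary tree on $n$ leaves, an explicit alignment of $M$ sites, and a **reversible model**. Such a model is an irreducible, time-reversible, rational rate matrix $Q$ on at least two states, with its stationary distribution $\pi$ at the root. Examples are the binary Cavender–Farris–Neyman (CFN) model, JC69, and the general time-reversible (GTR) model with given rates. Let $L(t)$ be the negative log likelihood of the branch lengths $t$, and let $z_v^{(i)}$ be the state of leaf $v$ at site $i$. The **normalized loss** is
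$$
F(t)=L(t)-B,\qquad B=-\sum_{i=1}^M\ln\min_v\pi(z_v^{(i)}).
$$
For CFN we have $B=M\ln2$, which is the normalization used in [1]. In every model $0\le F\le L$. We denote the infima by $F^\star$ and $L^\star$.

Foroughmand-Araabi and Goliaei [1] approximate both CFN losses within $1+\varepsilon$ in time $f(1/\varepsilon)N_{\rm in}^{2^{O(1/\varepsilon)}}$, where $N_{\rm in}$ is the input length. They leave open whether time $f(1/\varepsilon)\operatorname{poly}(N_{\rm in})$ is possible. We show that it is, and we determine how fast $f$ must grow.

### 1.1. Main results

In the first two theorems, the constants depend only on the model. Running times refer to a RAM with logarithmic word size.

**Theorem 1 (Linear-time approximation scheme).** Fix a reversible model. A deterministic algorithm takes a rooted binary tree, an alignment, and a rational $0<\varepsilon\le1$, and computes rational branch lengths $\widehat t$ with
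$$
F(\widehat t)\le(1+\varepsilon)F^\star,\qquad L(\widehat t)\le(1+\varepsilon)L^\star
$$
in time
$$
O(nM)+2^{2^{O(1/\varepsilon)}}n.
$$
For CFN, it can return rational edge probabilities in $[0,1/2]$ instead.

The first term is the time needed to read the alignment. The double exponential in the second term is necessary under the Exponential Time Hypothesis (ETH) [12]. We use ETH only through its consequence that 3-SAT with $v$ variables cannot be solved in time $2^{o(v)}$.

**Theorem 2 (Matching lower bound).** Fix a reversible model. There is a constant $c>0$ such that the following hold for each of $L$ and $F$.

1. Approximating the optimum within $1+c/\log n$ is NP-hard, by a deterministic many-one reduction.
2. Under ETH, no approximation scheme runs in time $(nM)^{O(2^{c/\varepsilon})}$. In particular, none runs in time $2^{2^{o(1/\varepsilon)}}\operatorname{poly}(nM)$.
3. Under ETH, no polynomial-time algorithm has ratio $1+c/\log\log n$.

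With $\varepsilon=C/\log\log n$ for a large constant $C$, Theorem 1 takes time $O(nM)+n^{1+o(1)}$. Thus, under ETH, the optimal polynomial-time ratio is $1+\Theta(1/\log\log n)$.

The last result shows that Theorem 1 needs the model to be fixed.

**Theorem 3 (Supplied generators).** There are constants $k$ and $c>0$ with the following property. If a reversible $k$-state model is part of the input, approximating $L^\star$ or $F^\star$ within $1+c$ is NP-hard.

### 1.2. Related work and approximation landscape

Table 1 compares our results with those of [1], the closest earlier work.

**Table 1. Small ML on a given tree.** A dash means that [1] gives no hardness result for the row.

| Model | Algorithm in [1] | Hardness in [1] | This paper |
|---|---|---|---|
| CFN | $1+\varepsilon$ in time $f(1/\varepsilon)N_{\rm in}^{2^{O(1/\varepsilon)}}$ | FPTAS with feasible output implies $RP=NP$ | $1+\varepsilon$ in time $O(nM)+2^{2^{O(1/\varepsilon)}}n$; ratio $1+c/\log n$ is NP-hard |
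| Symmetric, fixed $k\ge3$ | As for CFN | – | As for CFN |
| Any other fixed reversible model | Ratio $n+\varepsilon$ | – | As for CFN |
| Reversible generator in the input | Ratio $n+\varepsilon$ | FPTAS with feasible output implies $RP=NP$ | Ratio $1+c$ is NP-hard |

Prescribing leaf sequences at periodically spaced depths goes back to the tree-alignment scheme of Wang, Jiang, and Lawler [3]. Wang and Gusfield [4] made that scheme faster by restricting the choice of leaves, and Elias and Tuller [5] adapted the decomposition to ancestral likelihood. The passage to marginal likelihood is due to [1]. From that paper we take the posterior entropy identity used in Lemma 5, the composition of channels used in Lemma 6, and the approach to rounding. We remove its search over boundary sequences by using fixed edge-disjoint paths to the leaves, a device used by Borchers and Du [6] for Steiner trees.

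The Clique reduction in [1] is randomized and has an inverse-polynomial gap. Our reduction uses different ideas, several of which have precedents. Padding by constant sites to bring likelihood close to parsimony is the method of Roch's hardness proof for topology search [7]. Concavity of the fitted edge cost underlies the hardness of ancestral likelihood [8]. Our intermediate problem resembles minimum entropy orientation [9], and its analysis uses the equality of vertex and edge bipartization in degree three [10]. Marx [11] used ETH to prove the optimality of other approximation schemes. The proof of Theorem 3 follows the encoding of Vertex Cover as multicut in a star [16].

### 1.3. Proof overview

The algorithm assigns each internal vertex a descendant leaf, using only the shape of the tree. It copies the sequences of these leaves to the vertices at every $h$-th depth. For some choice of the starting depth, this costs $O(F^\star/h)$. The tree then falls into components of bounded size that can be optimized independently, each from a table of pattern counts.

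For the lower bound, we construct sites with exactly two most parsimonious labelings. The two labelings differ on a connected set that reaches distant parts of the tree, so one site carries one bit to both parts. We use this bit to orient an edge of a cubic graph. Shared branch lengths reward vertices that are sources or sinks, and maximizing their number is Max-Cut. Each vertex is represented by $r=\Theta(\log n)$ pairs of leaves, enough to outweigh the paths between the gadgets. A nonconstant site then costs $O(r\log n)$, and each uncut edge adds $\Theta(r)$. The relative gap is $\Omega(1/\log n)$.

## 2. Model and notation

Let $T=(V,E)$ be the tree, with root $\rho$, leaf set $\mathcal L$, and internal vertex set $\mathcal I$. The model has $k$ states and transition matrices $K_t=\exp(tQ)$, and reversibility means $\pi(a)K_t(a,b)=\pi(b)K_t(b,a)$. For $t\in[0,\infty)^E$, the random labeling $X$ at one site has distribution
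$$
\Pr_t\{X=x\}=\pi(x_\rho)\prod_{uv\in E}K_{t_{uv}}(x_u,x_v),
$$
where $u$ is the parent of $v$. The negative logarithm of the product over edges is the **transition loss** of $x$. A **change** is an edge whose ends have different states.

For a leaf pattern $z$, let $P_t(z)=\Pr_t\{X_{\mathcal L}=z\}$ and
$$
f_t(z)=-\ln\frac{P_t(z)}{\min_v\pi(z_v)}\ge0,\qquad\text{so that}\qquad F(t)=\sum_{i=1}^Mf_t(z^{(i)}).
$$
CFN is the case $k=2$ with $Q_{01}=Q_{10}=1$. Its edge probability is $p_e=(1-\mathrm e^{-2t_e})/2$. By continuity, allowing $p_e=1/2$ does not alter the infima.

Put $\theta(t)=\min\{t,1\}$ and $\theta_e=\theta(t_e)$. There is a constant $A\ge3$ such that, for all $t\ge0$ and all states $a,b$,
$$
\begin{aligned}
K_t(a,a)&\ge \mathrm e^{-A\theta(t)}, & (\theta(t)/A)^k&\le K_t(a,b)\le A\theta(t)\quad(a\ne b),\\
K_t(a,b)&\le \mathrm e^{-\theta(t)/A}, & \bigl|\ln(K_t(a,b)/\pi(b))\bigr|&\le A/t\quad(t\ge1).
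\end{aligned}
\tag{1}
$$
To see this, first let $t\to0$. Then $K_t(a,a)=1+Q_{aa}t+O(t^2)$ with $Q_{aa}<0$, and each off-diagonal entry is asymptotic to a positive multiple of $t^j$ for some $1\le j<k$. For $t>0$ all entries are continuous and lie in $(0,1)$. As $t\to\infty$ they converge exponentially fast to the stationary probabilities. These facts give (1).

By the first inequality in (1), every off-diagonal entry is at most $1-\mathrm e^{-A}$. Comparing a leaf of rarest state with a leaf in a different state gives
$$
f_t(z)\ge \mathrm e^{-A}\quad\text{for every nonconstant pattern }z.
\tag{2}
$$

## 3. A linear-time approximation scheme

By reversibility, the distribution of $X$ does not depend on the position of the root. In this section we merge the two edges at $\rho$ and root the tree at a leaf $o$. At the end, the length of the merged edge is given to one original edge, and the other receives length zero.

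Order the children of each vertex. For a vertex $v$ with children, let $\Gamma_v$ be the path that goes to the first child of $v$ and then follows second children until it reaches a leaf $\ell(v)$. An edge to a first child can only begin such a path, so the paths $\Gamma_v$ are edge-disjoint.

### 3.1. Branch lengths and posterior changes

**Lemma 4 (Total length).** Consider a rooted tree whose root has one or two children and whose other vertices have zero or two. Conditional on any root state, every assignment of states to the childless vertices has probability at most
$$
\exp\Bigl(-\frac1{2A}\sum_e\theta_e\Bigr).
$$

**Proof.** Reveal the states $X_{\ell(v)}$ in order of nondecreasing depth of $v$. When $v$ is reached, no revealed leaf lies in the subtree of its first child. Given all states outside that subtree, $X_{\ell(v)}$ has distribution $K_s(X_v,\cdot)$, where $s$ is the length of $\Gamma_v$. By (1), it takes the required value with probability at most $\exp(-\theta_e/A)$, where $e$ is the first edge of $\Gamma_v$.

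Multiplying gives a bound that involves all edges to first children. Reversing the order of the children gives a bound that involves the remaining edges. Take the geometric mean of the two bounds. $\square$

**Lemma 5 (Posterior changes).** Suppose $P_t(z)>0$. Let $\nu$ be the distribution of $X$ given $X_{\mathcal L}=z$, and let $\nu_e$ be the probability under $\nu$ that $e$ is a change. Then
$$
\sum_e\Bigl(\theta_e+\nu_e\ln\frac A{\theta_e}\Bigr)=O(f_t(z)).
$$
An edge of length zero has $\nu_e=0$ and contributes zero.

**Proof.** Neither side depends on the root, so root the tree at a leaf minimizing $\pi(z_v)$. Write $f=f_t(z)$, and let $P'$ be the distribution of $X$ given the observed root state. Then $\nu$ is $P'$ conditioned on an event of probability $\mathrm e^{-f}$. Lemma 4 gives $\sum_e\theta_e\le2Af$.

Let $Y$ be the number of changes. Given the state at its upper end, $e$ is a change with probability at most $A\theta_e$ under $P'$. Hence $\mathbb E_{P'}\mathrm e^Y\le\prod_e(1+2A\theta_e)\le \mathrm e^{4A^2f}$. By Jensen's inequality,
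$$
\sum_e\nu_e=\mathbb E_\nu Y\le\ln\mathbb E_\nu\mathrm e^Y\le f+\ln\mathbb E_{P'}\mathrm e^Y=O(f).
\tag{3}
$$

Let $\mathcal E$ be the expected transition loss under $\nu$, and let $H$ denote entropy under $\nu$. The definition of conditioning gives $H(X)=\mathcal E-f$. The posterior is Markov on the tree and fixes the root, so $H(X)=\sum_{uv}H(X_v\mid X_u)$. Leaves have zero entropy, and an internal vertex has one parent and two children. As in [1, Lemma 3], it follows that
$$
\sum_{uv}H(X_u\mid X_v)=H(X)+\sum_{v\in\mathcal I}H(X_v)\ge2H(X).
$$
Entropy is at most cross entropy, and reversibility gives $K_s(b,a)\ge\pi_{\min}K_s(a,b)$, where $\pi_{\min}=\min_a\pi(a)$. Therefore
$$
H(X_u\mid X_v)\le\mathbb E_\nu[-\ln K_{t_{uv}}(X_v,X_u)]
\le\mathbb E_\nu[-\ln K_{t_{uv}}(X_u,X_v)]+\nu_{uv}\ln\frac1{\pi_{\min}}.
$$
Summing and using (3), we get $2(\mathcal E-f)\le\mathcal E+O(f)$, so $\mathcal E=O(f)$. Finally, (1) gives $\mathcal E\ge\sum_e\nu_e\ln(1/(A\theta_e))$. Adding $2\ln A\sum_e\nu_e=O(f)$ completes the proof. $\square$

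### 3.2. Prescribing sequences without a search

Let $h\ge2$ be a power of two. For $0\le j<h$, let $S_j$ consist of the internal vertices at depths congruent to $j$ modulo $h$. Put $y_v=z_{\ell(v)}$ for $v\in\mathcal I$ and $y_v=z_v$ for $v\in\mathcal L$. Define the **partial loss**
$$
F_j(t)=-\sum_{i=1}^M\ln\Pr_t\{X_v=y_v^{(i)}\text{ for all }v\in\mathcal L\cup S_j\}-B.
$$
Prescribing more states can only lower a probability, so $F(t)\le F_j(t)$.

**Lemma 6 (Fixed boundary sequences).** For every $t$ with finite loss, there are a residue $j$ and lengths $t'$ with
$$
F_j(t')\le(1+O(1/h))F(t).
$$

**Proof.** Let $s_v=\min\{1,\sum_{e\in\Gamma_v}\theta_e\}$. For a given $j$, obtain $t'$ by adding $s_v$ to each of the three edges at every $v\in S_j$. No edge is lengthened twice, because $h\ge2$.

Fix a site with pattern $z$. Let $v\in S_j$ have parent $u$ and children $w,w'$, and put
$$
\chi_v(a)=K_{s_v}(a,y_v)K_{s_v}(y_v,a)^2.
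$$
Expand each of the three lengthened transitions by the semigroup identity. Keep only the terms in which the three intermediate states agree. This gives
$$
K_{t'_{uv}}(x_u,y_v)K_{t'_{vw}}(y_v,x_w)K_{t'_{vw'}}(y_v,x_{w'})
\ge\sum_aK_{t_{uv}}(x_u,a)K_{t_{vw}}(a,x_w)K_{t_{vw'}}(a,x_{w'})\chi_v(a).
$$
Apply this at every $v\in S_j$ and sum over the other ancestral states. With $\nu$ the posterior under $t$, we obtain
$$
\Pr_{t'}\{X_v=y_v\text{ for all }v\in\mathcal L\cup S_j\}\ge P_t(z)\,\mathbb E_\nu\prod_{v\in S_j}\chi_v(X_v).
$$
By Jensen's inequality, the site's loss increases by at most $\sum_{v\in S_j}\mathbb E_\nu[-\ln\chi_v(X_v)]$.

If $X_v=y_v$, then (1) gives $-\ln\chi_v(X_v)\le3As_v$. Otherwise some edge $e\in\Gamma_v$ is a change, and
$$
-\ln\chi_v(X_v)\le3k\ln(A/s_v)\le3k\ln(A/\theta_e).
$$
Thus
$$
\mathbb E_\nu[-\ln\chi_v(X_v)]\le\sum_{e\in\Gamma_v}\Bigl(3A\theta_e+3k\nu_e\ln\frac A{\theta_e}\Bigr).
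$$
The paths are edge-disjoint, so Lemma 5 bounds the sum over all $v\in\mathcal I$ by $O(f_t(z))$. Sum over the sites and average over the $h$ residues. $\square$

### 3.3. Optimizing one component

For each $v\in S_j\cup\{o\}$, form a component $C$ by descending from $v$ until a leaf or another vertex of $S_j$ is met. Its **terminals** are $v$ and these stopping vertices. It has height at most $h$, fewer than $D=2^{h+1}$ edges, and at most $D$ terminals.

Let $F_C$ be the negative log probability of the sequences $y$ at the lower terminals, conditional on $y_v$. It depends only on the lengths in $C$. The Markov property gives
$$
F_j(t)=\sum_CF_C(t)-B_0,\qquad B_0=B+\sum_i\ln\pi(z_o^{(i)}).
\tag{4}
$$
A constant site contributes zero to $B_0$, and any other site contributes between $0$ and $\ln(1/\pi_{\min})$. Hence (2) implies
$$
0\le B_0=O(F^\star).
\tag{5}
$$

**Lemma 7 (Component optimization).** Given the multiplicities of the terminal patterns of $C$, one can minimize $F_C$ within a factor $1+O(1/h)$ in time $(D\log 2M)^{O(D)}$.

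**Proof.** If every terminal pattern is constant, zero lengths give $F_C=0$. Otherwise the argument for (2) and Lemma 4 give, for every $t$,
$$
F_C(t)\ge \mathrm e^{-A},\qquad M\sum_{e\in C}\theta_e\le2AF_C(t).
\tag{6}
$$
Put $\lambda=1/(hMD)$, and use the grid
$$
\mathcal G=\{a2^{-b}:a,b\in\mathbb Z,\ 0\le a\le h^2,\ 0\le b\le\lceil\log_2(1/\lambda)\rceil\}.
$$
Replace each length above $h$ by $h$. Round every other length $t_e$ up to a multiple of the largest power of two not exceeding $\max\{\theta_e/h,\lambda\}$. The results lie in $\mathcal G$.

By (1), the first operation multiplies each transition probability by at least $\mathrm e^{-2A/h}$. For the second, use
$$
K_{t+\xi}(a,b)\ge K_t(a,b)K_\xi(b,b)\ge\mathrm e^{-A\xi}K_t(a,b).
$$
These entrywise bounds are preserved by summing over ancestors. By (6), the loss increases by at most
$$
2AM\sum_{e\in C}(\theta_e/h+\lambda)=O(1/h)F_C(t).
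$$

Enumerate the at most $|\mathcal G|^D$ grid vectors. For each, evaluate the at most $k^D$ terminal patterns by pruning. An additive error $O(1/h)$ in $F_C$ is acceptable by (6). Pruning only adds and multiplies nonnegative numbers, so relative error $O(\lambda)$ in each transition probability suffices. Zero entries occur only at length zero and are known exactly. By (1), the others are $\Omega(\lambda^k)$. Thus $O(\log(1/\lambda))$ bits per entry suffice, and power series compute the entries and logarithms in time polynomial in $D$ and $\log 2M$. This proves the time bound.

For CFN, round each positive edge probability up by at most $\lambda$ to a rational number not exceeding $1/2$. This adds at most $2MD\lambda=2/h$ to $F_C$, which is again acceptable. $\square$

### 3.4. Approximation guarantee and running time

**Algorithm 1.**

1. Choose a power of two $h=\Theta(1/\varepsilon)$, root the tree at a leaf, and compute the leaves $\ell(v)$.
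2. For every residue $j$, count the terminal patterns of every component.
3. Optimize each component by Lemma 7.
4. Return the lengths of the residue with the smallest computed total loss.

**Proof of Theorem 1.** By Lemma 6 and (4), some residue satisfies
$$
\sum_C\inf F_C\le(1+O(1/h))F^\star+B_0.
$$
Both the optimization and the evaluation in Lemma 7 have relative error $O(1/h)$. Using $F\le F_j$ and (5), the output satisfies
$$
F(\widehat t)\le(1+O(1/h))(F^\star+B_0)-B_0\le(1+O(1/h))F^\star.
$$
A suitable constant in the choice of $h$ makes the factor at most $1+\varepsilon$. The bound for $L$ follows because $B\ge0$.

We count the patterns for all residues together. For each vertex at a depth divisible by $h$, form a block from that vertex and its descendants within distance $2h$. Every component lies in a block, every vertex lies in at most three blocks, and a block has at most $D^2$ vertices. Radix sort the $M$ columns of $y$ on each block. This takes total time $O(nM)$ and leaves at most $k^{D^2}$ distinct columns per block, with their multiplicities. Each component obtains its counts from one such list in time $2^{O(D^2)}$.

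There are at most $n+h$ components over all residues. The inequality $(\ln x)^d\le(2d)^d\sqrt x$, valid for $x,d\ge1$, bounds the total time of Step 3 by
$$
nD^{O(D)}\sqrt M\le nM+nD^{O(D)}.
$$
Since $D=2^{O(1/\varepsilon)}$, the theorem follows. $\square$

## 4. Hardness of finer approximation

Let $u(G)$ be the least number of edges left uncut by a bipartition of a graph $G$, and let $\tau(G)$ be its vertex-cover number. We use the following consequence of the PCP theorem and degree reduction [13, 14]; see also [15].

> There is a constant $\zeta>0$ such that, for each $\mu\in\{u,\tau\}$, the following problem is NP-hard. Given a graph $G$ with $N$ vertices and maximum degree three, and a number $\mu_0$, distinguish $\mu(G)\le\mu_0$ from $\mu(G)\ge\mu_0+\zeta N$.

This section uses $\mu=u$. We may assume that $G$ is a cubic loopless multigraph. Indeed, take two copies of $G$ and join the copies of each vertex $a$ by $3-\deg(a)$ parallel edges. This doubles both $N$ and $u(G)$.

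Irreducibility and reversibility provide two states, called $0$ and $1$, with $Q_{01}\ge Q_{10}>0$. Set
$$
q=-Q_{00},\qquad\beta=\ln(Q_{01}/Q_{10})\ge0,\qquad\phi(x)=x\ln x,\qquad\phi(0)=0.
$$
The construction has parameters
$$
r=C_1\lceil\log_2N\rceil,\qquad M_0=N^{C_2}.
$$
The integer constants $C_1\ge2$ and $C_2\ge24$ will be chosen in that order. We assume that $N$ is sufficiently large in terms of $Q,C_1,C_2$. All $O(\cdot)$ constants in this section depend on $Q$ alone.

### 4.1. The graph and tree

A **frontier** is a set $J$ of internal vertices that contains exactly one ancestor of every leaf. A **split site** with frontier $J$ is a pattern such that, for each $v\in J$, one child subtree of $v$ has only $0$ at its leaves and the other has only $1$.

For $s\in\{0,1\}$, the **canonical labeling with core state $s$** assigns $s$ to $J$ and all its ancestors. It is constant on each of the child subtrees just described. Its changes are the $|J|$ edges from $J$ to the subtrees of state $1-s$.

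A gadget of size $p$ is obtained from a binary tree with $p$ leaves by giving each leaf two children. We call these $p$ parents **cherries**. Each vertex of $G$ receives a gadget of size $r$.

If $\beta>0$, the model favors core state $0$, and we add gadgets to cancel this bias. Since $\phi(\gamma+1)-\phi(\gamma)$ grows like $\ln\gamma$, we can fix an integer $\gamma$ with
$$
\beta<\phi(\gamma+1)-\phi(\gamma)\le\beta\gamma.
\tag{7}
$$
Put $\Delta=\phi(\gamma+1)-\phi(\gamma)-\beta$, and choose a positive integer $r'$ within one of $2\beta r/\Delta$. Each edge of $G$ receives a gadget of size $r'$. If $\beta=0$, as in CFN, put $\gamma=r'=0$ and omit the edge gadgets.

Take a balanced binary tree, the **backbone**, with one leaf for each gadget. Replace these leaves by the gadgets to obtain $T$.

A nonempty set of at most three gadgets determines a frontier as follows. Mark the backbone paths from the root to these gadgets. The frontier consists of their cherries, together with the unmarked backbone vertices that have a marked parent. There are $O(\log N)$ vertices of the second kind, and none is a cherry.

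The alignment has three kinds of sites.

- Each edge $ab$ of $G$, with its ends in a fixed order, has one **main site**. This is a split site whose frontier is determined by the gadgets of $a$, $b$, and $ab$. State $1$ is on the right at the cherries of $b$, and on the left at all other frontier vertices.
- Each edge $ab$ has $\gamma$ **auxiliary sites**. These are split sites whose frontier is determined by the gadget of $ab$. State $1$ is always on the right.
- There are $M_0$ sites with state $0$ at every leaf.

There are $O(N)$ split sites. Denote their frontiers by $J_i$, and put $\kappa=\sum_i|J_i|$. Both $\kappa$ and $|E|$ are $O(Nr)$.

### 4.2. A score for Max-Cut

An **assignment** $\sigma$ chooses a bit $\sigma_{iv}$ for every split site $i$ and every $v\in J_i$. The pair $(i,v)$ **selects** the child edge of $v$ that leads to state $1-\sigma_{iv}$ at site $i$. Let $c_e(\sigma)$ count the pairs that select $e$, and let $Z(\sigma)$ count the zero bits. Define the **score**
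$$
\Phi(\sigma)=\sum_e\phi(c_e(\sigma))+\beta Z(\sigma)\ge0.
$$
Site $i$ is **broken** if its bits are not all equal. Assignments without broken sites correspond to choices of canonical labelings.

**Lemma 8 (Cut score).** There is an explicit number $\Phi_0\ge0$ such that, with $\Phi_G=\Phi_0-r\ln(27/4)\,u(G)$, the following hold.

1. Some assignment without broken sites has score at least $\Phi_G-O(N\log N)$.
2. Every assignment with $g$ broken sites has score at most $\Phi_G+O(N\log N+rg)$.

**Proof.** Attribute to each tree vertex its own zero bits and the $\phi$-terms of its two child edges.

Suppose a backbone vertex $v$ belongs to $m_v$ frontiers. The counts on its child edges sum to $m_v$. For every assignment, its contribution is therefore within $(\beta+\ln2)m_v$ of $\phi(m_v)$. Hence the backbone contributes $\sum_v\phi(m_v)+O(N\log N)$.

A cherry belongs to at most $\max\{3,\gamma+1\}$ frontiers. Making the bits of a broken site equal thus alters $O(r)$ cherry contributions by $O(1)$ each. It remains to maximize the cherry contributions when no site is broken.

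First suppose $\beta>0$, and consider an edge $ab$. Let its main site have core state $s$, and let $w$ of its auxiliary sites have core state $1$. Each cherry in its gadget contributes
$$
\psi(s,w)=\phi(w+1-s)+\phi(\gamma-w+s)+\beta(\gamma-w+1-s).
$$
This function is convex in $w\in[0,\gamma]$. Its endpoint values are
$$
\begin{aligned}
\psi(1,0)&=\phi(\gamma+1)+\beta\gamma,&\psi(1,\gamma)&=\phi(\gamma),\\
\psi(0,0)&=\phi(\gamma)+\beta(\gamma+1),&\psi(0,\gamma)&=\phi(\gamma+1)+\beta.
\end{aligned}
$$
By (7), $w=0$ is optimal for both values of $s$. Also $\psi(0,0)=\psi(1,0)-\Delta$. Add the term $2\beta r(1-s)$ from the main site's zero bits in the two vertex gadgets. The best total is
$$
r'\psi(1,0)+(1-s)(2\beta r-r'\Delta)=r'\psi(1,0)+O(1),
$$
whichever $s$ is chosen. If $\beta=0$, all these terms are absent.

Only the $\phi$-terms of the vertex gadgets remain. Orient $ab$ from $a$ to $b$ if its main site has core state $0$, and from $b$ to $a$ otherwise. At every cherry of a graph vertex, the left count is the outdegree and the right count is the indegree. The cherry contributes $\ln27$ if the vertex is a source or a sink. Otherwise it contributes $\ln4$, and we call the vertex mixed.

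The least number of mixed vertices is $u(G)$. Given a bipartition, direct all cut edges from the first side to the second, and direct the others arbitrarily. Each uncut edge has the wrong direction at only one of its ends, so there are at most as many mixed vertices as uncut edges. Conversely, given an orientation, put the sources on one side and the sinks on the other. All edges among them are cut. Insert the mixed vertices one at a time. Since degrees are three, each can be placed so that it creates at most one uncut edge.

Both claims follow with
$$
\Phi_0=rN\ln27+\tfrac32Nr'\psi(1,0)+\sum_v\phi(m_v),
$$
where the middle term is omitted if $\beta=0$. $\square$

### 4.3. From the score to the likelihood

Define the **conditional loss** and its leading term by
$$
\Lambda(t)=-\sum_{i=1}^M\ln\max_s\Pr_t\{X_{\mathcal L}=z^{(i)}\mid X_\rho=s\},\qquad
\Lambda_0=\kappa\ln\frac{\mathrm eqM_0}{Q_{10}}.
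$$
The maximum is over all $k$ states. Write $|t|=\sum_et_e$.

**Lemma 9 (Global likelihood bounds).**

1. For every assignment $\sigma$ without broken sites, there are branch lengths and one compatible labeling per site whose total transition loss is at most $\Lambda_0-\Phi(\sigma)+1$.
2. For every $t$, there is an assignment $\sigma$, with $g$ broken sites say, such that
$$
\Lambda(t)\ge\Lambda_0-\Phi(\sigma)+\tfrac12g\ln M_0-O(N).
$$

**Proof.** For the first claim, put $t_e=c_e/(qM_0)$, where $c_e=c_e(\sigma)$. Use the canonical labelings at split sites and the all-zero labeling elsewhere. Since $K_t(0,0)\ge\mathrm e^{-qt}$, the constant sites cost at most $qM_0|t|=\kappa$. For $s\in\{0,1\}$ and small $t$, we have $K_t(s,1-s)=Q_{s,1-s}\,t\,(1+O(t))$. The split sites therefore cost
$$
\sum_ec_e\ln\frac{qM_0}{Q_{10}c_e}-\beta Z(\sigma)+O(\kappa|t|),
$$
where the error term includes the edges without a change. Since $\kappa|t|=o(1)$, the first claim follows.

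For the second claim, we may assume $\Lambda(t)<\Lambda_0$. Otherwise any assignment without broken sites works. As $\Lambda_0\le N^2$, Lemma 4 gives $\sum_e\theta_e\le2AN^2/M_0<1$. Consequently
$$
|t|\le2AN^2/M_0,\qquad K_{t_e}(s,s')\le N^3/M_0\quad(s\ne s').
\tag{8}
$$

*Constant sites.* View the model as a jump process along the edges. From root state $0$, there is no jump with probability $\mathrm e^{-q|t|}$. Exactly one jump produces a nonzero leaf, and two or more jumps have probability $O(|t|^2)$. From any other root state, the all-zero pattern has probability $O(|t|)$. Hence the constant sites contribute at least
$$
qM_0|t|-O(M_0|t|^2)=qM_0|t|-o(1).
\tag{9}
$$

*Labelings of a split site.* Consider any labeling $x$ compatible with a split site with frontier $J$. It may use all $k$ states. There is at least one change below each $v\in J$. Call $v$ **regular** if there is exactly one, and call that change regular too.

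A regular change lies on a child edge of $v$. If it lay deeper, there would still be paths without changes from $v$ to both a $0$-leaf and a $1$-leaf. Thus $x_v\in\{0,1\}$, and the change leads into the subtree of state $1-x_v$.

Let $x$ have $|J|+d(x)$ changes and $\iota(x)$ irregular frontier vertices. Then $\iota(x)\le d(x)$, and there are $d(x)+\iota(x)\le2d(x)$ irregular changes. The labeling is determined by its root state and by the positions and new states of its irregular changes. The number of labelings with $d(x)=d$ is therefore at most
$$
k(k|E|+1)^{2d}\le kN^{4d}.
$$
It follows that $\sum_xN^{-5d(x)}\le2k$. If $W(x)$ is the product of the transition probabilities of $x$, then
$$
\max_s\Pr_t\{X_{\mathcal L}=z\mid X_\rho=s\}\le\sum_xW(x)\le2k\max_xW(x)N^{5d(x)}.
\tag{10}
$$

*Combining the sites.* For each split site, choose $x^{(i)}$ attaining the last maximum in (10). Put $d=\sum_id(x^{(i)})$ and $\iota=\sum_i\iota(x^{(i)})\le d$. Set $\sigma_{iv}=x_v^{(i)}$ at regular vertices and $\sigma_{iv}=0$ elsewhere. A site with $d(x^{(i)})=0$ has a canonical labeling and is not broken. Hence $g\le d$.

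Let $c'_e\le c_e(\sigma)$ count the regular changes on $e$, so that $\sum_ec'_e=\kappa-\iota$. By (9), the regular changes and the constant sites together cost at least
$$
\sum_e\bigl(qM_0t_e-c'_e\ln(Q_{10}t_e)\bigr)-\beta Z(\sigma)-o(1).
$$
Each summand is minimized at $t_e=c'_e/(qM_0)$, and $\phi$ is nondecreasing on the nonnegative integers. This cost is therefore at least
$$
\Lambda_0-\Phi(\sigma)-\iota\ln\frac{\mathrm eqM_0}{Q_{10}}-o(1).
$$
By (8), the irregular changes cost at least $(d+\iota)\ln(M_0/N^3)$. The remaining transitions have nonnegative cost. Inequality (10) loses $5d\ln N+O(N)$. Adding these terms and using $\ln(\mathrm eq/Q_{10})\le\ln N$ gives
$$
\Lambda(t)\ge\Lambda_0-\Phi(\sigma)+d(\ln M_0-12\ln N)-O(N).
$$
Since $C_2\ge24$ and $d\ge g$, this proves the claim. $\square$

### 4.4. Removing the effect of the root

The constant sites make the baseline $B$ large. To obtain a relative gap for $L$ as well as $F$, we replicate the tree. For an integer $R\ge M$, take any rooted binary tree with $R$ leaves and replace each leaf by a copy of $T$. Give every copy the same alignment, so there are still $M$ sites.

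**Lemma 10 (Optimal values).** If $C_2$ is sufficiently large in terms of $C_1$ and $Q$, then both $L^\star/R$ and $F^\star/R$ for the replicated instance equal
$$
\Lambda_0-\Phi_0+r\ln(27/4)\,u(G)+O(N\log N).
\tag{11}
$$

**Proof.** Choose $C_2$ so that the term $\frac12g\ln M_0$ in Lemma 9 is at least the term $O(rg)$ in Lemma 8. Then every length vector on $T$ has $\Lambda\ge\Lambda_0-\Phi_G-O(N\log N)$. Given their root states, the copies are independent. Hence $L$ is at least the sum of their conditional losses, which gives the lower bound for $L^\star$.

For the upper bound, give length zero to all edges above the copies. In each copy, use the lengths and labelings supplied by the first parts of Lemmas 8 and 9. At every site, the roots of the copies have the same state, so the labelings extend to the whole tree without further changes. The root prior costs at most $M\ln(1/\pi_{\min})=O(R)$.

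Finally, $0\le L^\star-F^\star=B=O(R)$. $\square$

### 4.5. The gap and its consequences

**Proof of Theorem 2.** Choose $C_1$ so that the error in (11) is at most $\zeta rN/4$, and then choose $C_2$ as in Lemma 10. Since $\ln(27/4)>3/2$, the bounds on the optimum in the YES and NO cases differ by at least $R\zeta rN$. We may assume $\mu_0\le3N/2$, so the YES bound is $O(RrN\ln M_0)$. Thus there is a constant $c_0>0$ such that, for every $R\ge M$, an approximation within
$$
1+c_0/\log_2N
\tag{12}
$$
separates the two cases. The thresholds are explicit sums of logarithms and can be computed to the required precision in polynomial time. If an algorithm returns parameters, pruning estimates their loss.

For part 1, take $R=M$. The instance has polynomial size and $n\ge N$, so (12) gives the claim.

The reduction from 3-SAT to the Max-Cut gap problem has polynomial size. Under ETH, there is therefore a constant $\alpha>0$ such that the gap problem cannot be solved in time $2^{O(N^\alpha)}$.

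For part 2, take $R=M$, $\varepsilon=c_0/\lceil\log_2N\rceil$, and $c\le\alpha c_0/2$. A scheme with the stated running time would solve the gap problem in time $N^{O(N^{\alpha/2})}$, a contradiction.

For part 3, take $R=2^{\lceil N^\alpha\rceil}$, which exceeds $M$ for large $N$. The instance has size $2^{O(N^\alpha)}$, and $\log_2\log_2n\ge\alpha\log_2N$. For sufficiently small $c$, the ratio $1+c/\log\log n$ is at most (12). A polynomial-time algorithm would again solve the gap problem in time $2^{O(N^\alpha)}$. $\square$

## 5. Hardness for supplied generators

When the rate matrix may depend on the instance, a rare state can connect two leaves at negligible cost to the others. This gives a constant gap.

**Proof of Theorem 3.** Use the gap problem of Section 4 with $\mu=\tau$. Take any rooted binary tree whose $n=N+1$ leaves are the vertices of $G$ and one further leaf $o$. Fix an integer $m\ge\max\{2,40/\zeta\}$, and put $\delta=n^{-m}$ and $\omega=m\ln n$. Implicit constants in this proof may depend on $m$.

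The states are $0,*,w_0,\ldots,w_m$. The nonzero off-diagonal rates are
$$
Q(w_j,w_{j+1})=Q(w_{j+1},w_j)=1/n\quad(0\le j<m),
$$
$$
Q(s,0)=1,\qquad Q(0,s)=\delta\quad(s\in\{*,w_0,w_m\}).
$$
This model is reversible, with $\pi(s)=\delta\pi(0)$ for all $s\ne0$. In particular, $K_t(0,s)\le\delta$ for all $t$ and all $s\ne0$.

Each vertex $a$ has a site with state $*$ at $a$ and $o$. Each edge $ab$ has a site with $w_0$ at $a$ and $w_m$ at $b$. All other entries are $0$. Thus $M\le5N/2$ and $B=M(\omega+o(1))$.

*Lower bound.* Separating the trajectories that visit $0$ from those that do not gives
$$
K_d(*,*)\le\delta+\mathrm e^{-d},\qquad K_d(w_0,w_m)\le\delta+(2d/n)^m.
$$
For the second bound, a trajectory avoiding $0$ needs at least $m$ jumps among the $w_j$, and such jumps occur at rate at most $2/n$.

Given branch lengths, let $U$ be the set of graph vertices at tree distance more than $\omega$ from $o$. Bound the probability of a site by the marginal probability of its two nonzero leaves. The site of a vertex in $U$ then has normalized loss at least $\omega-\ln2$. If an edge has no end in $U$, its ends are at distance at most $2\omega$. Its site has normalized loss at least $\omega-\ln(1+(4\omega)^m)$.

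The set $U$, together with one end of each such edge, is a vertex cover. There are thus at least $\tau(G)$ sites of these two kinds, and
$$
F^\star\ge\omega\,(\tau(G)-o(N)).
\tag{13}
$$

*Upper bound.* Give the internal edges length zero. Give length $n$ to the pendant edges of a minimum vertex cover, and length $\ln n$ to the other pendant edges. All internal vertices now share one state, the center state.

From $*$, $w_0$, or $w_m$, the first jump occurs before time $\ln n$ and leads to $0$ with probability $1-O(1/n)$. Also $K_t(0,0)\ge1-(m+2)\delta$ for all $t$. Hence, for a center state in $\{0,*,w_0,w_m\}$, the zero leaves of a site have joint probability $\Omega(1)$.

For a vertex outside the cover, use center state $*$. Since $K_{\ln n}(*,*)\ge1/n$, the normalized loss is at most $2\ln n+O(1)$. For a vertex in the cover, use center state $0$. Since $K_t(0,*)\ge K_{t-1}(0,0)K_1(0,*)=\Omega(\delta)$ for $t\ge1$, the normalized loss is at most $\omega+O(1)$.

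For an edge $ab$, assume by symmetry that $b$ is in the cover, and use center state $w_0$. We have
$$
K_n(w_0,w_m)\ge K_1(w_0,w_1)\,K_{n-2}(w_1,w_{m-1})\,K_1(w_{m-1},w_m)=\Omega(n^{-2}),
$$
because the outer factors are $\Omega(1/n)$ and the middle factor is $\Omega(1)$. Waiting in $w_1$ similarly gives $K_n(w_0,w_0)=\Omega(n^{-2})$, and making no jump gives $K_{\ln n}(w_0,w_0)\ge n^{-2}$. The normalized loss is thus at most $4\ln n+O(1)$. Summing over the sites,
$$
F^\star\le\omega\,(\tau(G)+10N/m+o(N)).
\tag{14}
$$

By (13), (14), and the choice of $m$, the YES and NO bounds differ by at least $\zeta N\omega/2$ for large $N$. Adding the known number $B$ gives the same separation for $L^\star$. All these bounds are $O(N\omega)$, so the relative gap is a positive constant. $\square$

## 6. Discussion

For every fixed reversible model, Theorems 1 and 2 determine the dependence on the accuracy up to the constant in the top exponent, assuming ETH. We have not tried to optimize that constant, and the algorithm is not intended for practical use.

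The lower bounds also apply to ancestral maximum likelihood on a fixed tree. The ancestral loss is at least the marginal loss, while the upper estimates in Sections 4 and 5 use a single labeling at each site.

Two questions remain about supplied generators. Theorem 3 uses a large constant number of states, and we do not know whether four suffice. There is also a wide gap between its constant lower bound and the ratio $n+\varepsilon$ of [1]. Molecular clocks and rate mixtures are not covered by Theorem 1, because they couple the components in (4).

## AI-use disclosure

This manuscript, including its proofs, was produced by an AI system.
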